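\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\frank}{\operatorname{frank}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pdeg}{\operatorname{pdeg}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\begin{center}
{\large\bf Ring graphs, primitive cycles and treewidth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The defect of a graph is its number of primitive cycles minus
its cycle rank. The graphs of defect zero are known to be the ring
graphs, and they have treewidth at most two. We prove that a graph of
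defect $d$ has treewidth $O(d^{1/3})$, and that the exponent is
optimal. Bounds of this order were known for the chromatic number and
the Hadwiger number, each of which is at most the treewidth plus one.
Complete graphs are extremal for those two invariants, but we show that
they are not extremal for treewidth, even asymptotically. We also
classify the graphs of defect one. As an application we bound from below
the number of generators of the toric ideal of a bipartite graph, and we
determine when this ideal is an almost complete intersection.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with $n$ vertices, $q$ edges and $r$
components. A cycle of $G$ is {\it primitive\/} if it has no chord. We
write $\frank(G)$ for the number of primitive cycles and
$\rank(G)=q-n+r$ for the cycle rank. Their difference
$$
\df(G)=\frank(G)-\rank(G)
$$
is never negative, and we call it the {\it defect\/} of $G$. A {\it ring
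graph\/} is a graph that can be built from vertices, edges and cycles by
gluing along cliques with at most two vertices. The main theorem of
Gitler, Reyes and Villarreal \cite[Theorem~2.13]{GRV} says that
$\df(G)=0$ if and only if $G$ is a ring graph, if and only if $G$
contains no subdivision of ${\cal K}_4$ and no two primitive cycles of
$G$ share two edges. In particular, defect zero forces the treewidth
$\tw(G)$ to be at most $2$. In this paper we determine, up to a constant
factor, how large the treewidth can be for an arbitrary value of the
defect.

The closest earlier results are due to Lyu. Written in our notation,
\cite[Corollary~3.1.1]{Lyu-note} and \cite[Theorem~1]{Lyu} state that a
connected graph with Hadwiger number $h(G)$ and chromatic number
$\chi(G)$ satisfies
\begin{equation}\label{lyu-bounds}
\df(G)\geq\binom{h(G)-1}{3}\quad\mbox{and}\quad
\df(G)\geq\binom{\chi(G)-1}{3},
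\end{equation}
with equality for complete graphs. For $3$-connected graphs the first
bound holds even when only non-separating primitive cycles are counted
\cite[Theorem~2]{Lyu}. Both $h(G)$ and $\chi(G)$ are at most $\tw(G)+1$,
and they can be much smaller. For instance, they are bounded on planar
grids, whose treewidth is unbounded. The proofs of (\ref{lyu-bounds})
reduce $G$ to a complete graph by operations that do not raise the
defect. This method cannot give the treewidth, because a grid has no
large complete minor.

Section~\ref{sec-tw} contains our main result (Theorem~\ref{main}):
every graph satisfies
$$
\frank(G)-\rank(G)\ \geq\ 17\binom{\lfloor \tw(G)/17\rfloor}{3}.
$$
Thus, at the cost of a constant factor, the invariants in
(\ref{lyu-bounds}) can be replaced by the treewidth. Complete graphs
show that the cubic order is best possible. Some loss in the constant
is unavoidable: there are graphs of treewidth at least $k$ with only
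$(\frac1{24}+o(1))k^3$ primitive cycles, a quarter of the number in
${\cal K}_{k+1}$ (Proposition~\ref{two-cliques}). We do not determine
the optimal constant.

In Section~\ref{sec-small} we obtain exact statements for small defect.
They rest on a decomposition theorem of Conforti, Cornu\'ejols, Kapoor
and Vu\v{s}kovi\'c \cite{CCKV}. The picture is as follows, the first line
being the theorem of \cite{GRV}:
$$
\begin{array}{lcl}
\df(G)=0&\Leftrightarrow&\mbox{ring graph}\\
\df(G)=1&\Leftrightarrow&\mbox{one theta, prism, pyramid or wheel,
with ring graphs attached}\\
\df(G)\leq 2&\Rightarrow&\mbox{planar}\\
\df(G)\leq d&\Rightarrow&\tw(G)\leq 13\,d^{1/3}+50.
\end{array}
$$

For a bipartite graph, the defect is the minimum number of generators of
the toric ideal minus its height. The complete intersection case was
settled in \cite{Simis,Katzman,GRV}, and the graphs all of whose
orientations give binomial complete intersections were described in
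\cite{GRVega}. Section~\ref{sec-toric} applies our results to the toric
ideals of bipartite graphs that are not complete intersections.

Our reference for graph theory, including treewidth and chordal graphs,
is \cite{Diestel}.

\section{Primitive cycles and treewidth}\label{sec-tw}

For $X\subset V(G)$ let $G[X]$ be the subgraph induced by $X$, let
$N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and
set $N[X]=X\cup N(X)$. We call $X$ {\it connected\/} if it is nonempty
and $G[X]$ is connected. Components are identified with their vertex
sets. Two sets are {\it separated\/} if they are disjoint and no edge
joins them.

Let ${\cal Z}(G)$ be the cycle space of $G$ over $\mathbb{Z}_2$; its
dimension is $\rank(G)$. Let ${\cal F}(G)$ be the $\mathbb{Z}_2$-vector
space whose basis is the set of primitive cycles, and let
$\pi\colon{\cal F}(G)\rightarrow{\cal Z}(G)$ send each cycle to the sum
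of its edges. Splitting cycles along chords shows that $\pi$ is onto
\cite[Proposition~2.2]{GRV}. Hence
$$
\df(G)=\dim\ker(\pi).
$$
If $H$ is an induced subgraph of $G$, then
${\cal F}(H)\subset{\cal F}(G)$, and so $\df(H)\leq\df(G)$.

\begin{Definition}\rm The {\it primitive degree\/} $\pdeg(x)$ of a
vertex $x$ is the largest size of a set $S\subset N(x)$ such that, for
all distinct $u,v\in S$, some primitive cycle contains the edges $xu$
and $xv$.
\end{Definition}

Primitive degrees do not increase on passing to an induced subgraph.

\begin{Lemma}\label{local} Let $x$ be a vertex of $G$ and let
$d=\pdeg(x)$.
\begin{description}
\item{\rm (a)} A clique containing $x$ has at most $d+1$ vertices.
\item{\rm (b)} If $C$ is a connected set disjoint from $N[x]$, then
$|N(x)\cap N(C)|\leq d$.
\item{\rm (c)} If $d\geq1$, then
$\df(G)\geq\df(G\setminus x)+\binom{d-1}{2}$.
\end{description}
\end{Lemma}

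\demo Two adjacent neighbors of $x$ form a triangle with $x$, which
gives (a). If $u,v\in N(x)\cap N(C)$ are not adjacent, then a shortest
path from $u$ to $v$ with interior in $C$ forms a primitive cycle with
$x$. This gives (b).

For (c), let $S$ be a set of size $d$ as in the definition. Choose a
primitive cycle $c_{uv}$ through $xu$ and $xv$ for each pair in $S$.
These cycles span a space $W$ of dimension $\binom d2$ with
$W\cap{\cal F}(G\setminus x)=0$. The linear map
$W\rightarrow\mathbb{Z}_2^S$, $c_{uv}\mapsto e_u+e_v$, has rank at most
$d-1$, so its kernel $W_0$ has dimension at least $\binom{d-1}2$. For
$w\in W_0$ the vector $\pi(w)$ involves no edge at $x$. Thus
$\pi(w)=\pi(w')$ for some $w'\in{\cal F}(G\setminus x)$, that is,
$w+w'\in\ker(\pi)$. Therefore the image of $\ker(\pi)$ in
${\cal F}(G)/{\cal F}(G\setminus x)$ has dimension at least $\dim W_0$.
The space $\ker(\pi)\cap{\cal F}(G\setminus x)$ has dimension
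$\df(G\setminus x)$, and (c) follows. \QED

\begin{Definition}\rm Let $B$ be a connected set and let $u,v$ be
distinct vertices of $N(B)$. A $B$-{\it link\/} of $u$ and $v$ is a path
of length at least $2$ between $u$ and $v$, with interior in $B$, that
has no chord except possibly $uv$. The number of $B$-links of $u$ and
$v$ is denoted by $p_B(u,v)$. Since $B$ is connected, $p_B(u,v)\geq1$.
\end{Definition}

\begin{Lemma}\label{links} Let $A,B$ be separated connected sets and let
$O\subset N(A)\cap N(B)$. Then
$$
\df(G)\geq\sum_{\{u,v\}\subset O,\ u\neq v}\bigl(p_B(u,v)-1\bigr).
$$
\end{Lemma}

\demo Fix distinct $u,v\in O$. Let ${\cal Q}$ be the edge $uv$ if it
exists, and otherwise a shortest path from $u$ to $v$ with interior in
$A$. For each $B$-link ${\cal P}$ of $u$ and $v$, the cycle
$c_{\cal P}={\cal P}\cup{\cal Q}$ is primitive and meets $O$ exactly in
$u$ and $v$. Let ${\cal F}_0\subset{\cal F}(G)$ be spanned by the
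primitive cycles with at most one vertex in $O$.

Fix one link ${\cal P}_0$ of $u$ and $v$, and let ${\cal P}$ be another.
The vector $w=\pi(c_{\cal P}+c_{{\cal P}_0})$ is the sum of the edges of
${\cal P}$ and ${\cal P}_0$. Let $y,y_0\in B$ be the neighbors of $u$ on
these two paths. If $y=y_0$, set $w_1=0$. Otherwise let $w_1$ be the sum
of the edges of a cycle formed by $u$ and a path from $y$ to $y_0$ in
$G[B]$. Then $w_1\in{\cal Z}(G[B\cup\{u\}])$ and
$w+w_1\in{\cal Z}(G[B\cup\{v\}])$. Both spaces are contained in
$\pi({\cal F}_0)$, so $c_{\cal P}+c_{{\cal P}_0}$ is congruent modulo
${\cal F}_0$ to an element of $\ker(\pi)$. As $\{u,v\}$ and
${\cal P}\neq{\cal P}_0$ vary, the vectors $c_{\cal P}+c_{{\cal P}_0}$
are linearly independent modulo ${\cal F}_0$. \QED

\medskip

A {\it bramble\/} is a family ${\cal B}$ of connected sets, no two of
which are separated. A {\it cover\/} of ${\cal B}$ is a set of vertices
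meeting every member, and the {\it order\/} of ${\cal B}$ is the least
size of a cover.

\begin{Theorem}{\rm\cite{ST}}\label{duality} A graph has treewidth at
least $k$ if and only if it has a bramble of order greater than $k$.
\end{Theorem}

Fix a bramble ${\cal B}$. By a {\it region\/} we mean a connected set
that contains a member of ${\cal B}$. If $S$ is not a cover, then the
members disjoint from $S$ all lie in one component of $G\setminus S$.
This component is a region, and we denote it by $\beta(S)$. For sets
$S\subset S'$ that are not covers, and for any region $B$, one has
\begin{equation}\label{beta}
N(\beta(S))\subset S,\qquad \beta(S')\subset\beta(S),\qquad
\beta(N(B))=B.
\end{equation}
A vertex $x$ is {\it dominating\/} if $N[x]$ is a cover. If $x$ is not
dominating we set $B_x=\beta(N[x])$. Then $N(B_x)\subset N(x)$, and
Lemma~\ref{local}(b) gives
\begin{equation}\label{guard}
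|N(B_x)|\leq\pdeg(x).
\end{equation}

The next lemma pushes a separator as far as possible towards the
bramble. The idea of growing a connected set towards the large component
is familiar from \cite{Gyarfas} and \cite{AST}.

\begin{Lemma}\label{push} Let $1\leq m\leq s$. Let $G$ be a connected
graph with all primitive degrees at most $m$, and let ${\cal B}$ be a
bramble of order greater than $s$ with no dominating vertex. For every
vertex $a$ there are a connected set $A$ containing $a$ and a region $B$
separated from $A$ such that{\rm :}
\begin{description}
\item{\rm (a)} $N(A)=N(B)$.
\item{\rm (b)} Every region $B'\subset B$ satisfies
$N(B)\subset N(B')$ or $|N(B')|>s$.
\item{\rm (c)} $s-m<|N(B)|\leq s$.
\end{description}
\end{Lemma}

\demo Call a pair $(A,B)$ admissible if $A$ is a connected set
containing $a$, $B$ is a region separated from $A$, and $|N(B)|\leq s$.
The pair $(\{a\},B_a)$ is admissible by (\ref{guard}). Choose an
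admissible pair with $|A|$ maximum and, subject to this, with $|B|$
maximum.

(a) If $y\in N(A)\setminus N(B)$, then $(A\cup\{y\},B)$ is admissible,
which is impossible. Thus $N(A)\subset N(B)$. The sets $A$ and
$\beta(N(A))\supset B$ are distinct components of $G\setminus N(A)$, so
$(A,\beta(N(A)))$ is admissible. By the choice of $B$ we get
$B=\beta(N(A))$, and hence $N(B)\subset N(A)$.

(b) If $|N(B')|\leq s$ and $y\in N(B)\setminus N(B')$, then
$(A\cup\{y\},B')$ is admissible by (a), which is impossible.

(c) As $G$ is connected, there is a vertex $x\in N(B)$. Suppose that
$|N(B)|\leq s-m$. Then $N(B)\cup N(B_x)$ has at most $s$ elements, so
$B'=\beta(N(B)\cup N(B_x))$ is defined. By (\ref{beta}) we have
$B'\subset B\cap B_x$ and $|N(B')|\leq s$. Since $x$ has no neighbor in
$B_x$, it does not belong to $N(B')$. This contradicts (b). \QED

\medskip

We apply this lemma twice. The result is a pair of nested separators $O$
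and $T$ for which many triples in $O\times O\times T$ lie on primitive
cycles.

\begin{Proposition}\label{core} Let $m\geq1$. If all primitive degrees
of $G$ are at most $m$ and $\tw(G)\geq17m+1$, then $\df(G)\geq3m^3$.
\end{Proposition}

\demo {\it Step 1: removing the dominating vertices.} By
Theorem~\ref{duality} there is a bramble ${\cal B}$ of order at least
$17m+2$. Let $Q$ be its set of dominating vertices. We claim that $Q$ is
a clique. Suppose that $x,y\in Q$ are distinct and not adjacent, and let
$C$ be the component of $G\setminus N[x]$ containing $y$. By
Lemma~\ref{local}(b) we have $|N(C)|\leq m$, so some member $X$ of
${\cal B}$ avoids $N(C)$. Either $X\subset C$, and $X$ avoids $N[x]$, or
$X$ avoids $N[C]$, which contains $N[y]$. Both cases are impossible, and
the claim follows. Thus $|Q|\leq m+1$ by Lemma~\ref{local}(a).

The members avoiding $Q$ form a bramble of order at least $16m+1$ in the
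connected graph $G[\beta(Q)]$. It has no dominating vertex. Indeed, if
$x\notin Q$, then some member avoids the set $Q\cup N(B_x)$ of size at
most $2m+1$, and that member lies in $B_x$. Replacing $G$ by
$G[\beta(Q)]$, we may assume that $G$ is connected and that ${\cal B}$
has order greater than $16m$ and no dominating vertex.

\medskip

{\it Step 2: the two separators.} Apply Lemma~\ref{push} with $s=12m$
and any vertex. We obtain separated connected sets $A,B$ such that
$O=N(A)=N(B)$ satisfies
$$
11m<|O|\leq12m.
$$
The members of ${\cal B}$ contained in $B$ are those that avoid $O$.
They form a bramble of order greater than $4m$ in $G[B]$. This bramble
has no dominating vertex, because for each $x\in B$ some member avoids
$O\cup N(B_x)$ and so lies in $B\cap B_x$.

Now fix $b\in O$. Apply Lemma~\ref{push} to $G[B]$, with $s=3m$ and with
$a$ a neighbor of $b$ in $B$. We obtain a connected set $M\subset B$ and
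a region $C\subset B$ separated from $M$ such that $b\in N(M)$ and the
set $T=N(M)\cap B=N(C)\cap B$ satisfies
$$
2m<|T|\leq3m.
$$
For $u\in O$ the set $O\cup T\cup N(B_u)$ has at most $16m$ elements, so
we may define
$$
C_u=\beta(O\cup T\cup N(B_u)),\qquad O_u=O\cap N(C_u),\qquad
T_u=T\cap N(C_u).
$$
Since $N(C)\subset O\cup T$, we get $C_u\subset C\cap B_u$ from
(\ref{beta}). In particular $u$ has no neighbor in $C_u$.
Lemma~\ref{push}(b), applied in $G$, then gives $|N(C_u)|>12m$. Applied
in $G[B]$, it gives $T\subset N(C_u)$ or $|N(C_u)\cap B|>3m$. As
$N(C_u)\subset O\cup T\cup N(B_u)$ and $|N(B_u)|\leq m$, it follows that
\begin{equation}\label{sizes}
|O_u|>8m\quad\mbox{and}\quad|T_u|>2m\qquad\mbox{for all }u\in O.
\end{equation}

{\it Step 3: constructing links.} Set $O^+=O\cap N(M)$, and note that
$b\in O^+$. For each $z\in T$ list the vertices of $M$ as
$y_1,y_2,\ldots$ in such a way that $y_1$ is adjacent to $z$ and every
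initial segment is connected. For $u\in O^+$ let $f_z(u)$ be the least
$i$ such that $y_i$ is adjacent to $u$. For $u\in O\setminus O^+$ set
$f_z(u)=\infty$. We claim:
\begin{description}
\item{\rm (i)} If $u\in O^+$ and $z\in T$, then at most $m$ vertices
$v\in O$ satisfy $f_z(v)=f_z(u)$.
\item{\rm (ii)} If $u\in O$, $v\in O_u$, $z\in T_u$ and $f_z(u)<f_z(v)$,
then $u$ and $v$ have a $B$-link that meets $T$ exactly in $z$.
\end{description}
In both statements $i=f_z(u)$ is finite. The vertices counted in (i) lie
in $N(y_i)\cap N(A)$, and $A$ is disjoint from $N[y_i]$. So (i) follows
from Lemma~\ref{local}(b).

For (ii), let ${\cal P}$ be a shortest path from $u$ to $z$ with
interior in $\{y_1,\ldots,y_i\}$, and let ${\cal P}'$ be a shortest path
from $z$ to $v$ with interior in $C_u$. Either path may be a single
edge, and neither has a chord. Their interiors lie in the separated sets
$M$ and $C$. The vertex $v$ has no neighbor in the interior of
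${\cal P}$, because $f_z(v)>i$. The vertex $u$ has no neighbor in the
interior of ${\cal P}'$, because it has none in $C_u$. Hence
${\cal P}\cup{\cal P}'$ is a $B$-link. It meets $T$ only in $z$, since
$T$ is disjoint from $M\cup C$.

\medskip

{\it Step 4: counting.} The sets $A,B,O$ do not depend on $b$, whereas
$M,T,O^+,O_u,T_u$ do. There are two cases.

Suppose first that $|O^+|<6m$ for every choice of $b$. Fix $b$. By
(\ref{sizes}) there are more than $2m$ vertices $v$ in
$O_b\setminus O^+$. For each of them and each $z\in T_b$ we have
$f_z(b)<f_z(v)=\infty$. So (ii) yields $p_B(b,v)\geq|T_b|\geq2m+1$. Now
sum over $b\in O$. Each unordered pair occurs at most twice, so
Lemma~\ref{links} gives
$$
\df(G)\geq\tfrac12\cdot11m\cdot2m\cdot2m\geq3m^3.
$$

Suppose next that $\sigma=|O^+|\geq6m$ for some $b$, and fix this $b$.
Let $R$ be the set of ordered pairs $(u,v)$ such that $u\in O^+$,
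$v\in O_u$, and either $v\notin O^+$ or $u\in O_v$. By (\ref{sizes}),
more than $8m\sigma$ pairs satisfy the first two conditions. Each
$v\in O^+$ occurs in at most $|O\setminus O_v|<4m$ pairs that violate
the third. Thus $|R|\geq4m\sigma$.

For $(u,v)\in R$ let $\tau(u,v)$ be the number of $z\in T$ with
$f_z(u)=f_z(v)$. By (i),
$$
\sum_{(u,v)\in R}\tau(u,v)\leq\sigma\,|T|\,m\leq3m^2\sigma.
$$
Let $(u,v)\in R$, and let $z\in T_u\cap T_v$ satisfy
$f_z(u)\neq f_z(v)$. If $f_z(u)<f_z(v)$, then (ii) applies. If
$f_z(v)<f_z(u)$, then $v\in O^+$, hence $u\in O_v$, and (ii) applies
with $u$ and $v$ interchanged. In both cases we get a $B$-link of $u$
and $v$ that meets $T$ exactly in $z$. From (\ref{sizes}) and
$|T|\leq3m$ we have $|T_u\cap T_v|\geq m+1$. Therefore
$p_B(u,v)-1\geq m-\tau(u,v)$, and Lemma~\ref{links} gives
$$
2\df(G)\geq\sum_{(u,v)\in R}\bigl(p_B(u,v)-1\bigr)
\geq4m^2\sigma-3m^2\sigma\geq6m^3.
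$$
This completes the proof. \QED

\medskip

We can now prove our main theorem.

\begin{Theorem}\label{main} Every graph $G$ satisfies
$$
\frank(G)-\rank(G)\geq17\binom{\lfloor\tw(G)/17\rfloor}{3}.
$$
\end{Theorem}

\demo We show by induction on $m$ that $\tw(G)\geq17m$ implies
$\df(G)\geq17\binom m3$. This is trivial for $m\leq2$. Assume that it
holds for some $m\geq2$, and let $\tw(G)\geq17(m+1)$. Delete vertices
one at a time, each having primitive degree at least $m+1$ in the
current graph. Stop after $17$ deletions, or earlier if there is no such
vertex, and let $H$ be the graph that remains. Each deletion lowers the
treewidth by at most $1$. By Lemma~\ref{local}(c), it lowers the defect
by at least $\binom m2$.

If $17$ vertices were deleted, then $\tw(H)\geq17m$, and
$$
\df(G)\geq\df(H)+17\binom m2\geq17\binom m3+17\binom m2
=17\binom{m+1}3.
$$
Otherwise $\tw(H)\geq17m+1$ and all primitive degrees of $H$ are at most
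$m$. Then Proposition~\ref{core} gives
$\df(G)\geq\df(H)\geq3m^3\geq\frac{17}6(m^3-m)=17\binom{m+1}3$. \QED

\begin{Corollary}\label{cube-root} Every graph $G$ satisfies
$\tw(G)\leq13\,\df(G)^{1/3}+50$.
\end{Corollary}

\demo Set $m=\lfloor\tw(G)/17\rfloor$. We may assume that $m\geq2$. Then
$17(m-2)^3\leq6\df(G)$ by Theorem~\ref{main}, and so
$\tw(G)\leq17(m-2)+50\leq(1734\,\df(G))^{1/3}+50$. \QED

\subsection*{Two cliques joined by few edges}

The graph ${\cal K}_{k+1}$ has treewidth $k$ and defect $\binom k3$.
Hence the exponent in Corollary~\ref{cube-root} cannot be lowered. In
view of (\ref{lyu-bounds}) one might expect the inequality
$\df(G)\geq\binom{\tw(G)}3$ to hold for all graphs. It does not.

\begin{Proposition}\label{two-cliques} For all large $n$ there is a
graph $G$ with
$$
\tw(G)\geq2n-3\lceil n^{4/5}\rceil\quad\mbox{and}\quad
\frank(G)\leq\frac{n^3}3+2n^{5/2}.
$$
\end{Proposition}

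\demo Set $\ell=\lceil n^{4/5}\rceil$ and $p=n^{-3/4}$. Take disjoint
cliques $V_1,V_2$ of size $n$, and add each possible edge between them
independently with probability $p$. The probability that some
$\ell$-subset of $V_1$ is separated from some $\ell$-subset of $V_2$ is
at most $n^{2\ell}e^{-p\ell^2}$. This tends to $0$, since
$p\ell\geq n^{1/20}$. By Markov's inequality, with probability at least
$1/2$ the number of added edges is at most $2n^{5/4}$. So for large $n$
there is a graph $G$ with at most $2n^{5/4}$ added edges and no
separated pair of such subsets.

A primitive cycle with three vertices in $V_i$ is a triangle in $V_i$.
Any other primitive cycle has at most two vertices in each $V_i$. It
therefore uses exactly two added edges, and it is determined by them.
Thus $\frank(G)\leq2\binom n3+2n^{5/2}$.

Let $G'$ be a chordal supergraph of $G$, on the same vertices, with
clique number $\tw(G)+1$. Order the vertices so that the later neighbors
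in $G'$ of each vertex form a clique. Let $x$ be the first vertex at
which $\ell$ vertices of one of the $V_i$ have appeared. Say that this
is $V_1$, and let $X$ be the set of these $\ell$ vertices. Fewer than
$\ell$ vertices of $V_2$ precede $x$, and fewer than $\ell$ vertices of
$V_2$ have no neighbor in $X$. Let $y$ be one of the remaining vertices
of $V_2$, and let $x'\in X$ be a neighbor of $y$. Either $x'=x$, or $x$
and $y$ are both later neighbors of $x'$. In both cases $y$ is a later
neighbor of $x$ in $G'$. The $n-\ell$ vertices of $V_1\setminus X$ are
also later neighbors of $x$. Hence $\tw(G)\geq(n-2\ell)+(n-\ell)$. \QED

\medskip

Taking $n=(\frac12+o(1))k$ and using Theorem~\ref{main}, we obtain:

\begin{Corollary}\label{order} Let $f(k)$ be the least defect of a graph
of treewidth at least $k$. Then
$$
\left(\frac1{1734}-o(1)\right)k^3\leq f(k)\leq
\left(\frac1{24}+o(1)\right)k^3.
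$$
The same bounds hold for the least number of primitive cycles of such a
graph.
\end{Corollary}

\section{Graphs of small defect}\label{sec-small}

We need two simple properties of the defect. The first is due to Lyu,
and we recall his argument.

\begin{Lemma}{\rm\cite[Theorem~3.1.1]{Lyu-note}}\label{contract} Let
$G/e$ be the simple graph obtained from $G$ by contracting an edge $e$.
Then $\df(G/e)\leq\df(G)$.
\end{Lemma}

\demo Let $j$ be the number of triangles containing $e$. Then
$\rank(G/e)=\rank(G)-j$. A primitive cycle of $G/e$ that avoids the new
vertex is primitive in $G$. One that contains the new vertex gives a
primitive cycle of $G$ when that vertex is replaced by a suitable end of
$e$, or by both ends if neither is suitable. The cycles obtained in this
way are distinct, and none is a triangle containing $e$. Thus
$\frank(G/e)\leq\frank(G)-j$. \QED

\begin{Lemma}\label{glue} Let $G=G_1\cup G_2$, where $G_1,G_2$ are
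induced subgraphs whose intersection $K$ is a complete graph with at
most three vertices, possibly empty. Then $\df(G)=\df(G_1)+\df(G_2)$.
\end{Lemma}

\demo A cycle meeting both $G_1\setminus K$ and $G_2\setminus K$ has a
chord in $K$. Hence $\frank(G)=\frank(G_1)+\frank(G_2)-\frank(K)$. The
same identity holds for the numbers of vertices, edges and components,
and so for the defect. Finally, $\df(K)=0$. \QED

\begin{Definition}\rm A {\it Truemper configuration\/} is a graph of one
of the following four types, with no edges other than those described.
\begin{description}
\item{\rm (a)} A {\it theta\/}: two vertices joined by three internally
disjoint paths of length at least $2$.
\item{\rm (b)} A {\it pyramid\/}: a triangle, and a further vertex $x$
joined to its three vertices by paths that meet only in $x$, at least
two of them of length at least $2$.
\item{\rm (c)} A {\it prism\/}: two disjoint triangles joined by three
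disjoint paths.
\item{\rm (d)} A {\it wheel\/}: a cycle, and a further vertex with
$j\geq3$ neighbors on it.
\end{description}
We allow the cycle in (d) to be a triangle, so that ${\cal K}_4$ is a
wheel.
\end{Definition}

These graphs are $2$-connected. Their cycle ranks are $2,3,4,j$, and
they have $3,4,5,j+1$ primitive cycles, respectively. So each of them
has defect $1$. They also occur in \cite{GRVega}, as obstructions to the
complete intersection property of oriented graphs, and thetas and wheels
are among the ``solids'' of \cite{Lyu-note}.

\begin{Theorem}{\rm\cite{CCKV}}\label{signable} Suppose that no induced
subgraph of $G$ is a Truemper configuration other than ${\cal K}_4$.
Then $G$ is complete, or $G$ is a cycle, or $G\setminus K$ is
disconnected for some clique $K$, possibly empty.
\end{Theorem}

\begin{Theorem}\label{defect-one} For a graph $G$ the following are
equivalent{\rm :}
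\begin{description}
\item{\rm (a)} $\frank(G)=\rank(G)+1$.
\item{\rm (b)} $G$ has an induced Truemper configuration $H$ such that,
for every component $C$ of $G\setminus V(H)$, the set $N(C)$ is a clique
with at most two vertices and $G[N[C]]$ is a ring graph.
\end{description}
\end{Theorem}

\demo (b) $\Rightarrow$ (a): Ring graphs have defect $0$, so
Lemma~\ref{glue} gives $\df(G)=\df(H)=1$.

(a) $\Rightarrow$ (b): A graph with no induced Truemper configuration
has no clique of size $4$. By Theorem~\ref{signable}, Lemma~\ref{glue}
and induction on the number of vertices, such a graph has defect $0$.
Hence $G$ has an induced Truemper configuration $H$.

Let $C$ be a component of $G\setminus V(H)$, set $d=|N(C)|$, and assume
that $d\geq2$. Let $G'$ be obtained from $G[V(H)\cup C]$ by contracting
$C$ to a vertex $x$. Then $\df(G')\leq1=\df(H)$ by Lemma~\ref{contract},
and $\rank(G')=\rank(H)+d-1$. So $x$ lies on at most $d-1$ primitive
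cycles of $G'$. Let $L$ be the multigraph on $N(C)$ with one edge $uv$
for each primitive cycle of $G'$ through $xu$ and $xv$. It has at most
$d-1$ edges.

Let $H'$ be a connected induced subgraph of $H$, and split
$N(C)\cap V(H')$ into two nonempty parts. A shortest path of $H'$
between the parts forms a primitive cycle with $x$, and so gives an edge
of $L$ between them. Thus $L$ restricted to $N(C)\cap V(H')$ is
connected. Since $H$ is $2$-connected, it follows that $L$ is connected
and has no cutvertex. If $d\geq3$, then $L$ has at least $d$ edges,
which is impossible. Hence $N(C)=\{u,v\}$ for some $u,v$. If $u$ and $v$
were not adjacent, two internally disjoint paths between them in $H$
could be shortened to two distinct chordless paths, and $L$ would have
two edges. So $u$ and $v$ are adjacent.

We have shown that each $N(C)$ is a clique with at most two vertices.
Lemma~\ref{glue} now gives $1=\df(H)+\sum_C\df(G[N[C]])$. Therefore each
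$G[N[C]]$ has defect $0$, and it is a ring graph by
\cite[Theorem~2.13]{GRV}. \QED

\medskip

Graphs of defect $0$ are planar \cite[Corollary~2.14]{GRV}. The exact
threshold is the following.

\begin{Proposition}\label{planar} If $\df(G)\leq2$, then $G$ is planar.
There is a nonplanar graph of defect $3$.
\end{Proposition}

\demo Let $G$ be nonplanar, so that it has a ${\cal K}_5$ or
${\cal K}_{3,3}$ minor. Deleting vertices and contracting edges does not
raise the defect, and $\df({\cal K}_5)=4$. So we may assume that $G$ has
six vertices and contains ${\cal K}_{3,3}$. If both sides of this
${\cal K}_{3,3}$ contain an edge of $G$, then $G$ contracts to
${\cal K}_5$. Otherwise one side is independent and the other spans
$j\leq3$ edges. The primitive cycles of $G$ are then $3j$ triangles
meeting both sides, $3(3-j)$ cycles of length $4$, and one further
triangle when $j=3$. As $\rank(G)=4+j$, the defect is $5,4,3,3$ for
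$j=0,1,2,3$. This proves both assertions. \QED

\section{Toric ideals of bipartite graphs}\label{sec-toric}

Let $G$ be a connected bipartite graph with vertices $x_1,\ldots,x_n$
and edges $t_1,\ldots,t_q$, and let $\Bbbk$ be a field. The {\it toric
ideal\/} $P(G)$ is the kernel of the map
$$
\Bbbk[t_1,\ldots,t_q]\longrightarrow\Bbbk[x_1,\ldots,x_n]
$$
that sends each edge to the product of its ends. This graded prime ideal
has height $q-n+1$, and it has a minimal generating set consisting of
one binomial for each primitive cycle (see \cite{Vi} and
\cite[Section~3]{GRV}). Writing $\mu$ for the minimum number of
generators, we therefore have
$$
\mu(P(G))-{\rm ht}(P(G))=\df(G).
$$
The ideal is a {\it complete intersection\/} when this number is $0$,
and an {\it almost complete intersection\/} when it is $1$.

\begin{Corollary}\label{toric-bound} If $G$ is a connected bipartite
graph, then
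$$
\mu(P(G))\geq{\rm ht}(P(G))+17\binom{\lfloor\tw(G)/17\rfloor}{3}.
$$
If $\mu(P(G))\leq{\rm ht}(P(G))+2$, then $G$ is planar.
\end{Corollary}

\demo Apply Theorem~\ref{main} and Proposition~\ref{planar}. \QED

\begin{Corollary}\label{almost-ci} Let $G$ be a connected bipartite
graph. Then $P(G)$ is an almost complete intersection if and only if $G$
is obtained from one theta or one wheel by gluing on ring graphs along
vertices and edges.
\end{Corollary}

\demo Prisms and pyramids contain triangles, so the result follows from
Theorem~\ref{defect-one} and Lemma~\ref{glue}. \QED

\medskip

Two questions are left open. The first is whether the function of
Corollary~\ref{order} satisfies $f(k)=(\frac1{24}+o(1))k^3$. The second
concerns bipartite graphs, for which we have not shown that the exponent
$3$ is optimal. The graph ${\cal K}_{k,k}$ has treewidth $k$ and defect
$\binom k2^2-(k-1)^2$, so the best exponent in
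Corollary~\ref{toric-bound} lies between $3$ and $4$.

\end{document}
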